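\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\title[A short proof of the Herman-Avila-Bochi formula]
{A short proof of the Herman-Avila-Bochi formula for pseudo-unitary and hermitian-symplectic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\LI}{{\mathcal{LI}}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\XX}{{\mathbb X}}
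\newcommand{\one}{{\mathbf 1}}
\newcommand{\nul}{{\mathbf 0}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\HSp}{{\rm HSp}}
\newcommand{\Un}{{\rm U}}
\newcommand{\qtx}[1]{\quad\text{#1}\quad}
\newcommand{\pmat}[1]{\begin{pmatrix} #1 \end{pmatrix}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Sadel's extension of the Herman-Avila-Bochi formula computes the sum of the $d$ largest
Lyapunov exponents of a $\Un(c,d)$-cocycle, averaged over a circle of rotations.
We derive it in full generality from the mean value property of $\ln|p|$, where the polynomial
$p$ is a corner minor of the matrix product. No invariant subspace, fixed point theorem
or normal form in $\Un(c,d)$ is needed. The formulas for the spectral radius and for
hermitian-symplectic cocycles follow.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

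Lyapunov exponents can rarely be computed exactly, but sometimes their averages can.
For an $\SL(2,\RR)$ cocycle composed with all rotations, Herman \cite{Her} bounded the average
exponent from below, and Avila and Bochi \cite{AB} showed that his bound is the exact value.
Baraviera, Lopes Dias and Duarte \cite{BDD} reproved this by a change of variables on the
projective line. Sadel \cite{Sa} extended the formula to the pseudo-unitary groups $\Un(c,d)$.

The proofs in \cite{AB,BDD,Sa} all begin by averaging the logarithm of a spectral radius, so they
have to follow eigenvalues or eigenspaces as the parameter varies. In \cite{Sa}, the only proof
for general signature that we know of, the group acts on a matrix ball inside a Grassmannian.
The Earle-Hamilton fixed point theorem provides an invariant subspace, Montel's theorem shows
that it is holomorphic in the parameter, and a contraction argument identifies it with the dominant
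spectral subspace. A second averaging then leads from eigenvalues back to singular values.

We give a proof that omits all of these steps. The quantity to be averaged is already equal to
$\ln|p|$ for a polynomial $p$, namely the lower right $d\times d$ minor of the matrix product,
and one inequality shows that $p$ has no zero in the closed unit disk.
The relation between this minor and the singular values is due to Sadel \cite[Theorem~2.1]{Sa}.
He obtains it from a Cartan decomposition of $\Un(c,d)$ and applies it to the individual factors,
at the center of the disk. We obtain it by taking the determinant of one identity between
quadratic forms, and we also apply it to the whole product, on the boundary.

The ingredients have a history. Making the rotation parameter complex is Herman's idea.
Applying the mean value property to a zero-free matrix entry is how Tao and Thiele
\cite[Lemmas~3 and~6]{TT} prove the nonlinear Plancherel identity for $\SU(1,1)$, which they
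trace back to Verblunsky \cite{Ver}. Section~\ref{sec-3} is a block version of that argument.
For square blocks, related determinant identities belong to the Szeg\H{o} theory of matrix
orthogonal polynomials \cite{DGK,DHKT}. The invertibility of the corner block and the exchange
of components behind \eqref{eq-S} are standard in Potapov's theory of $J$-contractive
matrices \cite{Pot,AD}. Our contribution is the observation that these elementary devices suffice
for all of Sadel's theorem. No result from the works cited is assumed.

\subsection{Pseudo-unitary cocycles}

We mostly keep the notation of \cite{Sa}. For arbitrary $c,d\geq 1$ and $\theta\in[0,1]$ set
\begin{equation}
 \Gg_{c,d}=\pmat{\one_c&\nul\\ \nul&-\one_d}\,,\qquad
 \Uu_\theta=\pmat{e^{2\pi i\theta}\one_c&\nul\\ \nul&\one_d}\,.
\end{equation}
The group $\Un(c,d)$ consists of the complex matrices $\Tt$ with $\Tt^*\Gg_{c,d}\Tt=\Gg_{c,d}$.
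It contains the unitary matrices $\Uu_\theta$. Singular values are ordered as
$\sigma_1\geq\sigma_2\geq\cdots$, so that $\|\Lambda^k\Tt\|=\sigma_1(\Tt)\cdots\sigma_k(\Tt)$,
and for invertible $\Tt$ we put
\begin{equation}
 N_k(\Tt)=\sum_{i=1}^k\ln\frac{\sigma_i(\Tt)+\sigma_i(\Tt)^{-1}}{2}\;\geq\;0\,.
\end{equation}

Fix a measure-preserving map $f$ of a probability space $(\XX,\mu)$. It need not be ergodic or
invertible. For a matrix group $\GG$, write $\LI(\XX,\GG)$ for the measurable maps
$\Aa:\XX\to\GG$ with $\ln\|\Aa(\cdot)\|\in L^1(\mu)$. With
$\Aa_n(x)=\Aa(f^{n-1}(x))\cdots\Aa(f(x))\Aa(x)$, the sum of the $k$ largest Lyapunov exponents
of the cocycle $(f,\Aa)$ is
\begin{equation}
 L^k(f,\Aa)=\lim_{n\to\infty}\frac1n\int_\XX\ln\|\Lambda^k\Aa_n(x)\|\,d\mu(x)\,,
\end{equation}
where the limit exists by subadditivity. The main result is the following.

\begin{theorem}[{\cite[Theorem~1.1]{Sa}}]\label{th-1}
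Every $\Aa\in\LI(\XX,\Un(c,d))$ satisfies
\begin{equation}\label{eq-main}
 \int_0^1 L^d(f,\Uu_\theta\Aa)\,d\theta=\int_\XX N_d(\Aa(x))\,d\mu(x)\,.
\end{equation}
\end{theorem}

It is a limit of the first of two identities for finite products.

\begin{theorem}[{\cite[Theorem~1.2]{Sa}}]\label{th-2}
For all $\Tt_1,\ldots,\Tt_n\in\Un(c,d)$,
\begin{equation}\label{eq-N}
 \int_0^1 N_d(\Uu_\theta\Tt_1\cdots\Uu_\theta\Tt_n)\,d\theta=\sum_{j=1}^n N_d(\Tt_j)
\end{equation}
and, writing $\rho$ for the spectral radius,
\begin{equation}\label{eq-rho}
 \int_0^1\ln\rho\big(\Lambda^d(\Uu_\theta\Tt_1\cdots\Uu_\theta\Tt_n)\big)\,d\theta
 =\sum_{j=1}^n N_d(\Tt_j)\,.
\end{equation}
\end{theorem}

In \cite{AB,Sa}, \eqref{eq-N} is deduced from \eqref{eq-rho}. We prove \eqref{eq-N} directly and
then obtain \eqref{eq-rho} by taking powers, an implication noted for $\SL(2,\RR)$ in
\cite[Section~4]{AB}. The passage from \eqref{eq-N} to \eqref{eq-main} is the usual one
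\cite{AB,Sa}, and so is the change of basis that covers other hermitian forms.

\begin{coro}[{\cite[Corollary~1.3]{Sa}}]
Let $\Gg$ be an invertible hermitian matrix of signature $(c,d)$, written as
$\Gg=\Qq^*\Gg_{c,d}\Qq$ by Sylvester's law of inertia. If $\GG=\{\Tt:\Tt^*\Gg\Tt=\Gg\}$ and
$\Aa\in\LI(\XX,\GG)$, then
\begin{equation}
 \int_0^1 L^d(f,\Qq^{-1}\Uu_\theta\Qq\,\Aa)\,d\theta=\int_\XX N_d(\Qq\Aa(x)\Qq^{-1})\,d\mu(x)\,.
\end{equation}
\end{coro}

\begin{proof}
Apply Theorem~\ref{th-1} to $\Qq\Aa\Qq^{-1}\in\LI(\XX,\Un(c,d))$. Conjugation by a constant matrix
does not change $L^d$.
\end{proof}

\subsection{Hermitian-symplectic cocycles}

The transfer matrices of Schr\"odinger operators on a strip belong to
$\HSp(2d)=\{\Tt:\Tt^*\Jj\Tt=\Jj\}$, where
\begin{equation}
 \Jj=\pmat{\nul&\one_d\\-\one_d&\nul}=-i\,\Qq^*\Gg_{d,d}\Qq\qtx{with}
 \Qq=\frac1{\sqrt2}\pmat{\one_d&i\one_d\\ \one_d&-i\one_d}\,.
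\end{equation}
This $\Qq$ is unitary, it conjugates $\HSp(2d)$ to $\Un(d,d)$, and
\begin{equation}
 \Qq^*\Uu_\theta\Qq=e^{i\pi\theta}\Rr_\theta\qtx{for}
 \Rr_\theta=\pmat{\cos(\pi\theta)\one_d&-\sin(\pi\theta)\one_d\\
 \sin(\pi\theta)\one_d&\cos(\pi\theta)\one_d}\,.
\end{equation}
Unitary conjugations and scalar phases affect neither singular values nor spectral radii.
The two theorems above therefore take the following form.

\begin{theorem}[{\cite[Theorem~1.4]{Sa}}]
With $\Rr_\theta$ in place of $\Uu_\theta$, the formulas \eqref{eq-main}, \eqref{eq-N} and
\eqref{eq-rho} hold for $\Aa\in\LI(\XX,\HSp(2d))$ and $\Tt_1,\ldots,\Tt_n\in\HSp(2d)$.
\end{theorem}

Since $\SL(2,\RR)\subset\HSp(2)$, this includes the original formula of \cite{AB}.

\section{The corner block of a pseudo-unitary matrix}\label{sec-2}

Split vectors as $v=(v_+,v_-)\in\CC^c\oplus\CC^d$. The form preserved by $\Un(c,d)$ is
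\[
 h(v)=v^*\Gg_{c,d}\,v=\|v_+\|^2-\|v_-\|^2\,.
\]
For any square matrix $\Tt$ of size $c+d$, let $D(\Tt)$ be its lower right $d\times d$ block.
The linear map $\Ss v=(v_+,(\Tt v)_-)$ is block triangular with diagonal blocks $\one_c$ and
$D(\Tt)$, so $\det\Ss=\det D(\Tt)$. Writing out the norms in components gives
\begin{equation}\label{eq-S}
 \|v\|^2+\|\Tt v\|^2=2\|\Ss v\|^2+h(\Tt v)-h(v)\,.
\end{equation}

\begin{lemma}\label{lem}
For $\Tt\in\Un(c,d)$ we have
\begin{equation}\label{eq-det}
 N_d(\Tt)=\ln|\det D(\Tt)|
\end{equation}
and
\begin{equation}\label{eq-comp}
 \ln\|\Lambda^d\Tt\|-d\ln2\;\leq\;N_d(\Tt)\;\leq\;\ln\|\Lambda^d\Tt\|\,.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\Tt^{-1}=\Gg_{c,d}\Tt^*\Gg_{c,d}$ has the same singular values $\sigma_i$ as $\Tt$,
so $\sigma_i\,\sigma_{c+d+1-i}=1$. On each of the subspaces $\CC^c\oplus0$ and $0\oplus\CC^d$
we have $\|v\|^2=|h(v)|=|h(\Tt v)|\leq\|\Tt v\|^2$. The min-max principle gives
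$\sigma_c,\sigma_d\geq1$, that is,
\[
 \sigma_d\;\geq\;1\;\geq\;\sigma_c^{-1}=\sigma_{d+1}\,.
\]
This implies \eqref{eq-comp}, because $\sigma/2\leq(\sigma+\sigma^{-1})/2\leq\sigma$ for
$\sigma\geq1$. It also shows that $N_d(\Tt)$ is the contribution to $N_{c+d}(\Tt)$ of the singular
values larger than $1$. Their reciprocals contribute the same amount, and those equal to $1$
contribute nothing. Thus $N_{c+d}(\Tt)=2N_d(\Tt)$.

Since $\Tt$ preserves $h$, \eqref{eq-S} says that $\Ss^*\Ss=\frac12(\one+\Tt^*\Tt)$.
Taking determinants and using $\prod_i\sigma_i=1$, we get
\[
 |\det D(\Tt)|^2=\prod_{i=1}^{c+d}\frac{1+\sigma_i^2}{2}
 =\prod_{i=1}^{c+d}\frac{\sigma_i+\sigma_i^{-1}}{2}=e^{2N_d(\Tt)}\,.\qedhere
\]
\end{proof}

\section{Analytic dependence of the corner block}\label{sec-3}

Given $\Tt_1,\ldots,\Tt_n\in\Un(c,d)$, define the polynomial $p(z)=\det D(\Dd(z))$, where
\begin{equation}
 \Dd(z)=\Bb(z)\Tt_1\cdots\Bb(z)\Tt_n\qtx{and}\Bb(z)=\pmat{z\one_c&\nul\\ \nul&\one_d}\,.
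\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-2}]
Let $|z|\leq1$. The matrices $\Tt_j$ preserve $h$ and $\Bb(z)$ does not increase it, so $\Dd(z)$
does not increase $h$ either. For $v=(0,w)$ the lower component of $\Dd(z)v$ is $D(\Dd(z))w$, and
hence
\begin{equation}
 \|D(\Dd(z))w\|^2\;\geq\;-h(\Dd(z)v)\;\geq\;-h(v)=\|w\|^2\,.
\end{equation}
Thus $p$ has no zero in the closed unit disk, and $\ln|p|$ is harmonic in a neighborhood of it.
The matrices $\Bb(0)\Tt_j$ are block lower triangular with lower right block $D(\Tt_j)$, so
$p(0)=\prod_j\det D(\Tt_j)$. Applying \eqref{eq-det} to
$\Dd(e^{2\pi i\theta})=\Uu_\theta\Tt_1\cdots\Uu_\theta\Tt_n\in\Un(c,d)$ and to each $\Tt_j$,
we obtain from the mean value property
\[
 \int_0^1N_d(\Dd(e^{2\pi i\theta}))\,d\theta=\int_0^1\ln|p(e^{2\pi i\theta})|\,d\theta
 =\ln|p(0)|=\sum_{j=1}^nN_d(\Tt_j)\,.
\]
This is \eqref{eq-N}.

For \eqref{eq-rho}, consider the functions
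$\theta\mapsto\frac1kN_d\big(\Dd(e^{2\pi i\theta})^k\big)$. Each has integral $\sum_jN_d(\Tt_j)$,
by \eqref{eq-N} for the list $\Tt_1,\ldots,\Tt_n$ repeated $k$ times. By \eqref{eq-comp} they lie
between $0$ and $d\sum_j\ln\|\Tt_j\|$, and by \eqref{eq-comp} and Gelfand's formula they tend to
$\ln\rho(\Lambda^d\Dd(e^{2\pi i\theta}))$ as $k\to\infty$. Bounded convergence gives \eqref{eq-rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1}]
Put $g_n(\theta)=\frac1n\int_\XX N_d\big((\Uu_\theta\Aa)_n(x)\big)\,d\mu(x)$.
By \eqref{eq-comp}, $g_n(\theta)\to L^d(f,\Uu_\theta\Aa)$ for every $\theta$. Together with
submultiplicativity of the norm and invariance of $\mu$, \eqref{eq-comp} also gives
$0\leq g_n\leq d\int_\XX\ln\|\Aa\|\,d\mu<\infty$. By Tonelli's theorem and \eqref{eq-N},
\[
 \int_0^1g_n(\theta)\,d\theta=\frac1n\sum_{j=0}^{n-1}\int_\XX N_d(\Aa(f^j(x)))\,d\mu(x)
 =\int_\XX N_d(\Aa(x))\,d\mu(x)
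\]
for every $n$. Bounded convergence gives \eqref{eq-main}.
\end{proof}

\begin{rem}
The same argument describes the exponents inside the disk. For $|z|\leq1$ and $\Tt=\Dd(z)$,
\eqref{eq-S} yields $\one+\Tt^*\Tt\leq2\Ss^*\Ss$. As $p(z)$ is a matrix entry of $\Lambda^d\Tt$,
it follows that
\[
 |p(z)|^2\leq\|\Lambda^d\Tt\|^2\leq\det(\one+\Tt^*\Tt)\leq2^{c+d}|p(z)|^2\,.
\]
So $\ln\|\Lambda^d\Dd(z)\|-\ln|p(z)|$ is bounded in terms of $c+d$ alone.
Using Poisson's formula for $\ln|p|$ in place of the mean value property, the proof of
Theorem~\ref{th-1} now gives
\[
 L^d(f,\Bb(z)\Aa)=\int_0^1\frac{1-|z|^2}{|e^{2\pi i\theta}-z|^2}\,L^d(f,\Uu_\theta\Aa)\,d\theta
 \qtx{for}|z|<1\,.
\]
In particular the left side is harmonic in $z$, which is obtained for invertible $f$ from a
dominated splitting in \cite[Section~3]{Sa}. See also \cite[Section~3]{Xu} for symplectic cocycles.
\end{rem}

\end{document}
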